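# All meromorphic traveling waves of the Kudryashov–Sinelshchikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all meromorphic traveling waves of the Kudryashov–Sinelshchikov equation, for all values of its four parameters and without an ansatz. They form eleven explicit families, up to two elementary transformations. The list contains kinks with poles of every order, a kink given by the third Legendre polynomial, and periodic waves that exist in the presence of dissipation. We also determine exactly when the equation has elliptic traveling waves.

*Keywords:* Kudryashov–Sinelshchikov equation; Traveling wave; Meromorphic solution; Fuchs index; Nevanlinna theory.

## 1. Introduction

Kudryashov and Sinelshchikov [1] derived a model of pressure waves in a viscous bubbly liquid with heat transfer. In scaled variables it reads

$$u_t+\alpha uu_x+u_{xxx}-(uu_{xx})_x-\beta u_xu_{xx}-\nu u_{xx}-\mu(uu_x)_x=0. \tag{1}$$

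Ryabov [2] found seven families of traveling waves of Eq. (1). They are polynomials of degree at most two in $Q=1/(1+e^{kz})$, and they require $\beta=-3$ or $\beta=-4$. Many more waves were obtained later by phase plane and expansion methods, mostly for $\mu=\nu=0$ [3–6]. These methods do not show which closed-form solutions have been missed.

Our aim is the complete list of traveling waves that are meromorphic in the complex plane. Putting $u=1+v(z)$, $z=x-ct$, and integrating once, we get

$$vv''-\kappa v'^2+\mu vv'+Av'+av^2+Bv+C=0, \tag{2}$$

$$\kappa=-\beta/2,\qquad A=\mu+\nu,\qquad a=-\alpha/2,\qquad B=c-\alpha .$$

Here $C$ is the integration constant. Conditions on $B$ and $C$ therefore do not restrict Eq. (1).

The classification method of Eremenko [7] and of Demina and Kudryashov [8] needs finitely many Laurent series at a pole, whereas the series of Eq. (2) have a free leading coefficient. Two values of $\kappa$ have been studied by function theory.

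- For $\kappa=1$, Eq. (2) is Hayman's equation. It was solved by Chiang and Halburd [9], Halburd and Wang [10] and, with all lower terms, by Zhang [11].
- For $\kappa=2$, the function $1/v$ satisfies a cubic Liénard equation. An example was solved in [8]. Ng and Wu [12] treated this equation in factorized form and left open an infinite series of resonant cases.

We treat all $\kappa$. The main difficulty lies at $\beta=-4,-3,-8/3,-5/2,-12/5$, and these values include those of [2]. We borrow the periodicity argument from [7], and from [10] the idea of building small functions out of the first Taylor coefficients at zeros. The integrable cases that appear below belong to the Painlevé–Gambier theory [13], and we do not claim their integrability as new. The main contribution is the proof that the list is complete.

Section 2 describes the method, and Section 3 lists the solutions and states the theorem. Sections 4 and 5 prove it. Section 6 gives the consequences for kinks and periodic waves.

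## 2. Method applied

The coefficients of Eq. (2) may be complex. Throughout, $v$ is a nonconstant meromorphic solution, $\Lambda$ is its group of periods, $X=1/v$, $Y=v'/v$ and $\mathbb N=\{1,2,\dots\}$.

*The first step: poles and zeros.* At a pole of order $N$ the first two terms of Eq. (2) must cancel. Hence $\kappa=1+1/N$, that is, $\beta=-2-2/N$. For this $\kappa$ the substitution $v=w^{-N}$ gives

$$w''+(\mu+Aw^N)w'=\frac1N\left(aw+Bw^{N+1}+Cw^{2N+1}\right). \tag{3}$$

Let $(A,C)\ne(0,0)$. At a zero of $v$ the *slope* $p=v'$ satisfies

$$\kappa p^2-Ap-C=0. \tag{4}$$

The zero is simple, since otherwise $C=0$ and nothing cancels the leading term of $Av'$.

Suppose that two Taylor series $pz+\dots$ satisfy Eq. (2) and first differ at $z^{i+1}$. The coefficient of $z^i$ in the difference of the two equations shows that $i$ equals the Fuchs index

$$j=2\kappa-A/p .$$

So *if $j\notin\mathbb N$, the zeros of slope $p$, when they exist, form one coset of $\Lambda$.* For two distinct nonzero roots of (4) we have

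$$j_1=\kappa\Big(1-\frac{p_2}{p_1}\Big),\qquad j_2=\kappa\Big(1-\frac{p_1}{p_2}\Big),\qquad \frac1{j_1}+\frac1{j_2}=\frac1\kappa . \tag{5}$$

*The second step: auxiliary functions.* Take a root $p$ of (4), allowing $p=0$ if $C=0$. Put $q=Y-pX$, $b=(2\kappa-1)p-A$ and $d=\mu p+B$. Then Eq. (2) becomes

$$R:=q'-(\kappa-1)q^2+\mu q+a=(bq-d)X. \tag{6}$$

The left side shows that $R$ is holomorphic at zeros of slope $p$. The right side shows that it is holomorphic at poles of $v$.

If $b\neq0$, we define

$$\gamma=d/b,\qquad y=q-\gamma,\qquad \Psi=yX=R/b,\qquad b_*=b-p,$$

$$\epsilon=(2\kappa-3)\gamma-\mu,\qquad f=(\kappa-1)\gamma^2-\mu\gamma-a,\qquad \sigma=b_*\Psi+f .$$

For $p\ne0$ we have $b=p(j-1)$ and $b_*=p(j-2)$. By definition $v'=p+\gamma v+\Psi v^2$, and Eq. (2) is equivalent to each of

$$y'=(\kappa-1)y^2+(\epsilon+\gamma)y+f+b\Psi, \tag{7}$$

$$\Psi'=(\kappa-2)y\Psi+\epsilon\Psi+\sigma X. \tag{8}$$

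If also $b_*\ne0$ and $y\not\equiv0$, put $\tau=\sigma/y$ and $\omega=p/b_*$. Inserting (7) and (8) in $y\tau'=\sigma'-\tau y'$ gives

$$y\left[\tau'+\tau y+\gamma\tau+\omega\tau^2+(\kappa-2)f\right]=-f\left[\epsilon+(1-\omega)\tau\right]. \tag{9}$$

At a zero of slope $p$ the function $y=\Psi v$ vanishes, and so does $\sigma$, by (8). The existence of such a zero implies

$$d=0\ \text{ if } j=1,\qquad f=0\ \text{ if } j=2,\qquad f\epsilon=0\ \text{ if } j=3. \tag{10}$$

The first condition follows from (6) and the second from $\sigma=f$. For the third, let $f\ne0$. Then $\Psi\neq0$ at the zero, so $\tau$ is finite there, and (9) with $\omega=1$ gives $\epsilon=0$.

*The third step: growth.* We use the Nevanlinna functions $T(r,\cdot)$ and $m(r,\cdot)$ [14]. The symbol $S$ denotes any quantity that is $o(T(r,v))$ outside a set of finite measure, and $g$ is *small* if $T(r,g)=S$. A root of a nonzero polynomial with small coefficients is small.

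The lemma on the logarithmic derivative gives $m(r,Y)+m(r,Y')=S$; this also holds for rational $v$. Dividing Eq. (2) by $v^2$, we get

$$CX^2+(AY+B)X=(\kappa-1)Y^2-Y'-\mu Y-a .$$

Hence $m(r,X)=S$ if $C\ne0$, and also if $A=C=0\neq B$. In these cases $v$ has zeros, by the first main theorem. Moreover,

$$m(r,q)+m(r,R)=S\qquad\text{if } C\ne0 \text{ or } p=0. \tag{11}$$

*The fourth step: the resonant equation.* The resonant cases reduce to

$$w''+\varrho w'+\ell w=Kw^{n+1},\qquad K\neq0,\quad n\in\{1,2,4\}. \tag{12}$$

We call Eq. (12) *admissible* in the following three cases, in which its general solution is classical.

1. $\varrho=0$. Then $w'^2=\frac{2K}{n+2}w^{n+2}-\ell w^2+\text{const}$.
2. $\varrho=(n+4)\lambda\neq0$ and $\ell=2(n+2)\lambda^2$. Then $w=e^{-2\lambda z}U(e^{-n\lambda z})$, where $n^2\lambda^2U''=KU^{n+1}$.
3. $n=1$ and $\ell=-6\varrho^2/25\ne0$. Then $w-\ell/K$ falls under case 2.

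In each case $w$ (for $n=4$, $w^2$) is meromorphic and is expressed through elliptic functions or their degenerations.

**Lemma.** *If a solution $w$ of Eq. (12) (for $n=4$, its square) is meromorphic and has a pole, then Eq. (12) is admissible. If $\varrho\ne0$ and a solution of $w''+\varrho w'+\ell w=Kw^3+K_0$ has poles with both possible residues, then $K_0=0$.*

*Proof.* Let $\varrho=(n+4)\lambda\ne0$. We use two classical Laurent conditions [13, Ch. XIV]. A pole of a solution of $U''=6U^2+G(s)$ requires $G''=0$ at that point. A pole with residue $\pm1$ of a solution of $U''=2U^3+G_1(s)U+G_0(s)$ requires $G_1''\pm2G_0'=0$ there.

For $n=1$, put $s=e^{-\lambda z}$ and $Kw=\frac12(\ell-6\lambda^2)+6\lambda^2s^2U(s)$. Then $G=(36\lambda^4-\ell^2)/(24\lambda^4s^4)$, so $\ell=\pm6\lambda^2$.

For $n=2$, put $s=e^{-2\lambda z}$ and $w=2\lambda\sqrt{2/K}\,sU(s)$. Then $G_1=(2-\ell/4\lambda^2)s^{-2}$, and $G_0$ is a nonzero multiple of $K_0s^{-3}$. Poles of both signs force $K_0=0$. If $K_0=0$, one pole forces $\ell=8\lambda^2$.

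For $n=4$, the function $v=w^{-2}$ has a zero and solves Eq. (2) with $\kappa=3/2$ and $A=B=0$. Here $j=3$, $\epsilon=-\varrho$ and $f=2\ell-3\varrho^2/8$. So (10) gives $\ell=12\lambda^2$. ∎

## 3. Families of exact solutions

In the list below, letters other than the coefficients of Eq. (2) denote constants, except for the functions $v,q,\phi,w$.

**F1.** $v'=p+\gamma v$, with
$$a=(\kappa-1)\gamma^2-\mu\gamma,\qquad B=((2\kappa-1)p-A)\gamma-\mu p,\qquad C=\kappa p^2-Ap.$$

**F2.** The meromorphic solutions of $v'=p+qv$, $\;q'=(\kappa-1)q^2-\mu q-a$, with
$$A=(2\kappa-1)p,\qquad B=-\mu p,\qquad C=(1-\kappa)p^2.$$

**F3.** $v'^2=h_4v^4+h_3v^3+h_2v^2+h_1v+h_0$, with $\mu=A=0$, $(\kappa-2)h_4=(2\kappa-3)h_3=0$ and
$$a=(\kappa-1)h_2,\qquad B=(\kappa-\tfrac12)h_1,\qquad C=\kappa h_0.$$

**F4.** $v=\delta+h(1+e^{kz})^2$, with $\mu=(4\kappa-3)k$, $a=(2-4\kappa)k^2$ and
$$A=-4\kappa k\delta,\qquad B=k^2[(8\kappa-2)\delta+(4\kappa-2)h],\qquad C=-4\kappa k^2\delta(\delta+h).$$

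**F5.** $v''+\mu v'+av+B=0$, with $\kappa=A=C=0$.

**F6.** $v=he^{\mu z}\sinh(h_1e^{-\mu z}+h_2)$, with $\kappa=1$, $A=B=0$, $a=-\mu^2\ne0$ and $C=(\mu hh_1)^2$.

**F7.** $v'=p+\mu v+hv^2$, with $\kappa=2$ and $(a,B,C)=(2p-A)(h,\mu,p)$.

**F8.** $v=A\phi/(2\phi')$, where $\phi''+\gamma\phi'+Ke^{(\gamma-\mu)z}\phi=0$, with
$$\kappa=2,\qquad a=\gamma(\gamma-\mu),\qquad B=\tfrac12A(\gamma-\mu),\qquad C=0.$$
For $K(\gamma-\mu)\neq0$ the function $\phi$ is expressed through Bessel functions.

**F9.** $v=\dfrac{A\mu}{a(1+e^{-\mu z})^2}-\dfrac A{6\mu}$, with
$$\kappa=\frac32,\qquad B=\frac A\mu\Big(\frac a3-\mu^2\Big),\qquad C=\frac{A^2}{6\mu^2}\Big(\frac a6-\mu^2\Big).$$

**F10.** $v=-\dfrac{5A}{4k}\left(5\tanh^3kz-3\tanh kz\right)$, with
$$\kappa=\tfrac43,\qquad \mu=B=0,\qquad a=-\tfrac{12}5k^2,\qquad C=15A^2.$$

**F11.** Let $w$ solve an admissible Eq. (12), let $\lambda_1,\lambda_2$ be the roots of $\lambda^2+\varrho\lambda+\ell$ in either order, and let $\kappa=1+1/N$.

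- (a) $N=n=1$ and $v=1/w$, with $\mu=\varrho$, $a=-\ell$, $A=C=0$, $B=K$.
- (b) $N\in\{1,2\}$, $n=2N$ and $v=w^{-N}$, with $\mu=\varrho$, $a=-N\ell$, $A=B=0$, $C=NK$.
- (c) $N=n=1$ and $v=Aw/w'$, with $\mu=\varrho$, $a=\ell$, $B=A\varrho$, $C=A^2$.
- (d) $N=n+1\in\{2,3,5\}$ and $v=(w'-\lambda_1w)/w^N$, with
$$\mu=\frac{2-N}N\lambda_2-\lambda_1,\qquad A=\frac{2K}N,\qquad a=\frac nN\lambda_2(\lambda_2-N\lambda_1),$$
$$B=nK\Big(\frac{2\lambda_2}N-\lambda_1\Big),\qquad C=\frac nNK^2.$$

Two transformations preserve the form of Eq. (2).

*Shift.* For $\kappa=2$, Eq. (3) reads

$$X''+(\mu+AX)X'=aX+BX^2+CX^3. \tag{13}$$

If $X_0$ is a root of the right side, then $1/(X-X_0)$ solves Eq. (2) with the same $\kappa,A,C$. The coefficients $\mu,a,B$ are replaced by $\mu+AX_0$, $a+2BX_0+3CX_0^2$ and $B+3CX_0$. The inverse of a shift is a shift.

*Squaring.* The function $v=\tilde v^2$ solves Eq. (2) with $A=C=0$ if and only if

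$$\tilde v\tilde v''-(2\kappa-1)\tilde v'^2+\mu\tilde v\tilde v'+\tfrac12a\tilde v^2+\tfrac12B=0. \tag{14}$$

**Theorem.** *Up to a translation of $z$, the nonconstant meromorphic solutions of Eq. (2) are exactly the nonconstant functions obtained from F1–F11 by at most one shift followed by at most one squaring.*

The listed functions are solutions. For F1 and F2 this follows from (6). For F7, F8 and F11(d) it follows from (8) with $\sigma=0$, and for F11(a,b) from (3). The other families are checked by substitution. Completeness is proved in Sections 4 and 5.

We now describe F2 in full. For $\kappa=1$ all solutions of the system are entire. For $\kappa\ne1$ put $M=1/(\kappa-1)$. Then

$$v=\phi^{-M}\Big(H+p\int\phi^M dz\Big),\qquad \phi''+\mu\phi'-\frac aM\phi=0. \tag{15}$$

If $\phi$ has no zeros, we are in F1. Otherwise we may take $\phi=ze^{\lambda z}$ or $\phi=e^{\lambda z}(1-e^{kz})$. In the second case let $\eta=M\lambda/k$.

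- If $M\in\mathbb N$, every $v$ is meromorphic. If $p=0$, then $v$ is meromorphic exactly when $M\in\mathbb Z$.
- If $p\ne0$ and $-M\in\mathbb N$, the residues of $\phi^M$ must vanish. This means $\lambda=0$, $M\le-2$ in the first case and $\eta\in\{1,\dots,-M-1\}$ in the second.
- If $p\ne0$ and $M\notin\mathbb Z$, at most one $v$ is meromorphic, and it is entire. In the first case it is $\frac{pz}{M+1}\,{}_1F_1(1;M+2;-M\lambda z)$. In the second it exists exactly when $-(\eta+M)\in\mathbb N$, possibly after replacing $(\lambda,k)$ by $(\lambda+k,-k)$. It is then the polynomial $\frac p{k\eta}(1-e^{kz})\,{}_2F_1(1,\eta+M+1;\eta+1;e^{kz})$.

For the last statement, uniqueness makes $v$ periodic, so $v=\sum c_ie^{ikz}$ with
$$(i+\eta)c_i-(i-1+\eta+M)c_{i-1}=\tfrac pk(\delta_{i0}-\delta_{i1}).$$
The ratios of consecutive coefficients tend to 1 in any infinite tail, so the sum is finite. The indicated replacement sends $\eta$ to $-\eta-M$, so we may assume $\eta\notin\mathbb Z$. Then $c_i=0$ for $i<0$, and the recurrence gives the stated series.

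## 4. Exact solutions in the case of $(A,C)\ne(0,0)$

### 4.1. Solutions with one slope

Suppose first that either $C\neq0$ and all zeros have the same slope $p$, or $C=0$ and there are no zeros. In the latter case we take $p=0$. Then $R$ is entire, and it is small by (11).

If $R\equiv0$, then (6) gives F1 for $b\ne0$ and F2 for $b=0$.

Let $R\not\equiv0$. Then $b\neq0$, since otherwise $v=-d/R$ would be small. So $\Psi$ is small and nonzero, and (8) becomes

$$(\kappa-2)\Psi^2v^2+(\epsilon\Psi-\Psi')v+\sigma=0 .$$

All three coefficients must vanish, so $\kappa=2$. Also $b_*=2p-A\ne0$, because otherwise $C=0$, $p=0$ and $A=0$. Thus $\sigma=0$ makes $\Psi$ constant, and $\epsilon=\gamma-\mu=0$. This is F7.

In all remaining cases (4) has two distinct roots, and each nonzero root is the slope of some zero. We take $p_2\ne0$, and $p_1=0$ if $C=0$. Subscripts 1 and 2 indicate which root is used in the second step. If some $b_i=0$, then $p_i\neq0$ and (10) gives $d_i=0$, which is F2. We therefore assume $b_1b_2\ne0$.

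### 4.2. Entire solutions

Let $v$ be entire and put $\Phi=y_1y_2$. Each factor vanishes at the simple poles of the other, so $\Phi$ is entire. It is small by (11); for $C=0$ write $\Phi=y_1(Y-\gamma_2)-p_2\Psi_1$. If $\Phi\equiv0$, we get F1. Otherwise

$$(p_2-p_1)X=y_1-\Phi/y_1+\gamma_1-\gamma_2, \tag{16}$$

so $y_1$ is not small.

Put $\vartheta=(p_1+p_2)/(p_1-p_2)$ and note that $b_1+b_2=-(p_1+p_2)$. Equations (7) and (16) give

$$\Phi'-g\Phi=[(\kappa-1+\vartheta)\Phi+f_2]\,y_1+[(\kappa-1-\vartheta)\Phi+f_1]\,\Phi/y_1,$$

where $g=2(\kappa-1)(\gamma_1+\gamma_2)-2\mu+\vartheta(\gamma_1-\gamma_2)$. Both brackets and the left side must vanish.

If $\Phi$ is not constant, then $\kappa=1$, $\vartheta=f_1=f_2=0$ and $g=-2\mu\ne0$. Hence $A=0$ and $\gamma_1=\gamma_2$. Since $\gamma_i=\mu+B/p_i$, we get $B=0$ and $a=-\mu^2$. The equation $\Phi=He^{-2\mu z}$ becomes $\mu^2V_s^2=C+HV^2$ for $v=e^{\mu z}V(s)$, $s=e^{-\mu z}$. This is F6.

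If $\Phi$ is constant, (7) and (16) give a Riccati or linear equation for $y_1$ with constant coefficients. So $v$ is a rational function of degree two of $z$ or of some $e^{kz}$. Being entire, it has one of the forms

$$c_0+c_1z+c_2z^2,\qquad c_0+c_1e^{kz}+c_2e^{-kz},\qquad c_0+c_1e^{kz}+c_2e^{2kz}.$$

For the first two forms, the highest terms of Eq. (2) give $\mu=0$. Parity about a critical point of $v$ then gives $A=0$, and we get F3.

The third form is F1 if $c_1=0$. Otherwise translate it to $v=\delta+h\zeta^2$ with $\zeta=1+e^{kz}$. The part of Eq. (2) that is odd in $\zeta$ determines $\mu$ and $A$, and the even part determines $a,B,C$. This is F4.

### 4.3. Solutions with poles and a nonresonant slope

Let $\kappa=1+1/N$, let $v$ have poles, and suppose that the index of some nonzero root is not in $\mathbb N$. We label this root $p_2$ and use the second step with $p=p_1$.

The zeros of slope $p_2$ form one coset of $\Lambda$. Let $\mathcal N(r)$ be its counting function. The function $y$ has simple poles on this coset and at the poles of $v$, and no other poles. The function $\Psi$ has double poles on the coset, no other poles, and zeros of order $N-1$ at the poles of $v$. By (11), $T(r,\Psi)=2\mathcal N(r)+S$.

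We claim that $T(r,v)=O(\mathcal N(r))+S$.

- If $N\ge2$, the poles of $v$ are zeros of $\Psi$. So $T(r,y)\le3\mathcal N(r)+S$, and $v=y/\Psi$.
- If $N=1$, then $C\ne0$, since otherwise $j_2=2$. By (5), $j_1\ne2$. So $b_*\neq0$, and (8) gives $X=(\Psi'-\epsilon\Psi)/\sigma$.

A meromorphic function with $T=O(\log r)$ is rational. One with period $2\pi i/k$ and $T=O(r)$ is rational in $e^{kz}$; see [7]. Thus $v$ is rational, rational in $e^{kz}$, or elliptic.

It cannot be elliptic. Suppose that it has $n_1$ zeros of slope $p_1$ and $n_3$ distinct poles in a period parallelogram. The residue theorem for $X$ gives $n_1\ge1$ and $p_1=-n_1p_2$. Also $n_1+1=Nn_3$. Then $j_2=\kappa(1+n_1)=(N+1)n_3\in\mathbb N$, a contradiction.

So $v$ is a rational function on the sphere $\Gamma$ obtained from $\mathbb C/\Lambda$ by adding one or two *ends*. A function with $m(r,\cdot)=S$ is finite at the ends, and its derivative vanishes there. For any coordinate $\zeta$ of degree one on $\Gamma$, the derivative $\zeta'$ is a polynomial in $\zeta$ of degree at most two.

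Let $P_2\in\Gamma$ be the zero of slope $p_2$, and let $n_3$ be the number of distinct poles of $v$ other than ends. Then $\Psi$ has degree two, with its only pole at $P_2$. Hence $(N-1)n_3\le2$ and $N\le3$. It follows that $b_*\ne0$ also for $N=2,3$, since $j_1=2$ would give $j_2=6$ or $4$. So $\sigma$ has degree two as well.

Let $D$ be the divisor of zeros of $v$ on $\Gamma$ with $P_2$ removed. Both $y=v\Psi$ and
$$\sigma=v\,[\Psi'-(\kappa-2)y\Psi-\epsilon\Psi]$$
vanish on $D$, with multiplicities. Therefore

$$\deg v=1+\deg D\le3 .$$

In particular $n_3=1$ if $N\geq2$, and we then call the pole $P_3$. If $N=1$, then $X$ is finite at the ends and $D$ consists of one or two zeros of slope $p_1$. Four cases remain.

*Case $N\ge2$, $\deg v=3$.* Here $y$ has degree two, so $D$ is the full divisor of zeros of both $y$ and $\sigma$. Hence $\tau=\sigma/y$ has degree one, with its zero at $P_3$ and its pole at $P_2$. Also $f=\sigma(P_3)\neq0$.

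The left side of (9) vanishes on $D$, while the right side has degree at most one. So the right side vanishes identically, which gives $\epsilon=0$ and $\omega=1$. Thus $p\neq0$ and $j_1=3$. Since $N=2$ would give $j_2=3$, we have $N=3$.

Now $\Psi$ has a double zero at $P_3$, so $p\Psi=h\tau^2$ with $h\ne0$. Equations (9) and (7) become

$$y=h\tau+\frac f\tau,\qquad \tau'=-(h+1)\tau^2-\gamma\tau-\frac f3,\qquad y'=\frac{y^2}3+\gamma y+f+2h\tau^2 .$$

Insert the first two relations in the third. The coefficients of $\tau^2$ and $\tau$ give $h=-9/4$ and $\gamma=0$, and the other coefficients agree identically. Hence $\mu=B=0$, $a=-f$ and $A=-p/3$. Finally,

$$\frac1\tau=-\frac5{4k}\tanh kz,\qquad k^2=\frac{5f}{12},\qquad v=\frac p\tau-\frac{4pf}{9\tau^3}.$$

This is F10.

*Case $N=2$, $\deg v=2$.* Choose $\zeta$ with its pole at $P_3$ so that

$$v=h(\zeta^2-\delta),\qquad \zeta'=\zeta^2+\theta_1\zeta+\theta_0 .$$

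Then $vv''-\frac32v'^2+\mu vv'+Av'=2h^2\zeta'G$, where

$$G=(\mu-\theta_1)\zeta^3-(2\theta_0+3\delta)\zeta^2+\big[A/h-\delta(2\theta_1+\mu)\big]\zeta-\delta\theta_0 .$$

By Eq. (2), the product $\zeta'G$ is even in $\zeta$. This gives

$$\theta_1=\mu,\qquad A=2\mu h(\theta_0+3\delta),\qquad \mu\theta_0(\theta_0+\delta)=0 .$$

We have $A\neq0$, since otherwise $j_2=3$. If $\theta_0=-\delta$, both zeros of $v$ have slope $A/2$, so $j_2=1$, which is excluded. Thus $\theta_0=0$ and $\zeta=-\mu/(1+e^{-\mu z})$. The even part of Eq. (2) gives $a=6\delta$, $B=6h\delta(2\delta-\mu^2)$ and $C=6h^2\delta^2(\delta-\mu^2)$. This is F9.

*Case $N=1$, $\deg v=3$.* The two points of $D$ do not differ by a period, so $j_1\in\mathbb N$. The values 1 and 2 were excluded above, and the values 3 and 4 give $j_2=6$ and $4$. So $j_1\ge5$.

The Taylor series of $v$ at the two points therefore agree through $z^5$. Those of $\Psi=(v'-p-\gamma v)/v^2$ agree through $z^2$. Hence $\sigma'$ has the same value $s_1\neq0$ at both points, and so does $\sigma''$. The function $(\sigma'-s_1)/\sigma$ then has degree one, but it takes the value $\sigma''/s_1$ at both points. This case is impossible.

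*Case $N=1$, $\deg v=2$.* Choose $\zeta$ equal to $0$ and $\infty$ at the zeros of slopes $p_1$ and $p_2$. Write

$$X=X_1+F,\qquad F=\frac{c_1}\zeta-c_2\zeta,\qquad E=\frac{c_1}\zeta+c_2\zeta,\qquad L=\frac{\zeta'}\zeta=\theta+\delta F+sE ,$$

where $X_1,c_1,c_2,\theta,\delta,s$ are constants. Then $E^2=F^2+\Delta$ with $\Delta=4c_1c_2\ne0$, and $F'=-EL$, $E'=-FL$.

The residues of $X$ give $p_{1,2}=s\pm\delta$. So $\delta\neq0$ and $A=4s$. Here $s\neq0$, since otherwise $j_2=4$. Substitute in (13) and eliminate $E^2$. With $\tilde\mu=\mu+AX_1$, the coefficient of $E$ is

$$-(s\theta+\tilde\mu\delta)F+s\delta\Delta-\tilde\mu\theta .$$

It must vanish identically, which gives $\theta^2=-\delta^2\Delta$.

So $\Gamma$ contains a point where $E=0$ and $F=-\theta/\delta$. There $L=0$, so the point is an end, and the value $X_0$ of $X$ at it is a root of the right side of (13). Since $\zeta\,dX/d\zeta=-E$, this value is taken twice. Hence the shift $1/(X-X_0)$ is an entire solution of degree two, and it is covered by Sections 4.1 and 4.2.

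### 4.4. Solutions with poles and resonant slopes

Now let $v$ have poles and let every nonzero root of (4) have its index in $\mathbb N$.

If $C=0$, then $j_2=\kappa$, so $\kappa=2$ and $p_2=A/2$. For this root (10) gives $\sigma=0$, and (8) gives $\Psi=he^{(\gamma-\mu)z}$. The substitution $p_2X=\phi'/\phi$ in $X'=-p_2X^2-\gamma X-\Psi$ yields F8.

If $C\ne0$, then $j_1,j_2\ge2$, and (5) reads

$$\frac1{j_1}+\frac1{j_2}+\frac1{N+1}=1 .$$

Up to the order of the roots, $(N;j_1,j_2)$ is one of

$$(1;4,4),\quad(2;3,3),\quad(1;3,6),\quad(2;2,6),\quad(3;2,4),\quad(5;2,3).$$

In the first two cases $A=0$. If also $\mu=0$, we integrate
$$(v^{-2\kappa}v'^2)'=-2v^{-2\kappa-1}v'(av^2+Bv+C)$$
and get F3. So in these two cases we assume $\mu\ne0$.

*Case $(1;4,4)$.* By (13), the function $w=X+B/(3C)$ satisfies $w''+\mu w'+\ell w=Cw^3+K_0$, and it has poles with both residues. By the Lemma, $K_0=0$ and the equation is admissible. So $v$ is a shift of F11(b).

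*Case $(2;3,3)$.* Here $\epsilon_i=-\mu$ and $\gamma_{1,2}=\frac12(\mu\pm B/p_1)$. By (10), $f_1=f_2=0$. Since $f_1-f_2=-\frac12\mu(\gamma_1-\gamma_2)$, we get $B=0$ and $a=-3\mu^2/8$. This is F11(b).

*Case $(1;3,6)$.* For $p=p_1$ we have

$$A=p,\qquad C=p^2,\qquad B=p(2\gamma-\mu),\qquad a=\gamma\epsilon-f,\qquad \epsilon=\gamma-\mu .$$

At $X_0=-\epsilon/p$ the right side of (13) equals $f\epsilon/p$, which is zero by (10). After the shift by $X_0$ the new coefficients satisfy $B=A\mu$. Thus $L=AX$ solves

$$L''+(\mu+L)L'=L^3+\mu L^2+aL .$$

This says that $w=L'+L^2+\mu L+a$ satisfies $w'=Lw$. Hence $w''+\mu w'+aw=w^2$. At a zero of slope $p_2=-p/2$ the residue of $L$ is $-2$, so $w$ has a pole. The Lemma gives F11(c).

*Cases with $j_1=2$.* For $p=p_1$ we have $\sigma=0$ by (10). With $n=N-1$, Eq. (8) becomes $\Psi'/\Psi=\epsilon-ny/N$. So $\Psi$ has only zeros of order $n$ and double poles. Define

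$$w^n=-\Psi/N,\qquad \lambda_1=\epsilon/n,\qquad \lambda_2=\gamma+N\lambda_1 .$$

Then $w$ (for $n=4$, $w^2$) is meromorphic and has a pole. Since $w'/w=\lambda_1-y/N$ and $v'=p+\gamma v+yv$, we find

$$w'-\lambda_1w=vw^N,\qquad (vw^N)'=\lambda_2vw^N+pw^N .$$

Thus $w$ solves Eq. (12) with $K=p$, and the equation is admissible by the Lemma. The relations $j_1=2$ and $f=0$, with the definitions of $\gamma$ and $\epsilon$, give the coefficients listed in F11(d).

## 5. Exact solutions in the case of $A=C=0$

If $B=0$, then (6) with $p=0$ gives F2. If $\kappa=0$, we get F5.

Let $\kappa B\ne0$. By the third step, $m(r,X)=S$ and $v$ has zeros. The leading terms of Eq. (2) show that every zero is double, with $v=hz^2+\dots$ and $(4\kappa-2)h=B$.

If $v$ is entire or its poles have even order, then $v=\tilde v^2$ with $\tilde v$ meromorphic. Equation (14) has a nonzero constant term, so Section 4 applies to $\tilde v$.

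If $N=1$, then $w=1/v$ solves Eq. (12) with $n=1$ and has a pole. The Lemma gives F11(a).

Finally, suppose that $v$ has a pole of odd order $N\ge3$. If two series $hz^2+\dots$ solve Eq. (2) and first differ at $z^{i+2}$, then $(i+1)(i+2-4\kappa)=0$. But $4\kappa-2=2+4/N$ is not an integer. So the zeros form one coset of $\Lambda$, and $T(r,v)=2\mathcal N(r)+S$, where $\mathcal N$ counts this coset. The poles contain a coset of $\Lambda$ with multiplicity $N$, so $T(r,v)\ge(N+o(1))\mathcal N(r)$. This contradiction completes the proof of the Theorem. ∎

## 6. Kinks and periodic waves

The four families of [2] with $\mu=\nu=0$ belong to F3. Its three dissipative families belong to F9, to F2 with $N=2$, and to F7. Inspection of the list gives the following.

**Corollary 1.** *Equation (1) can have a meromorphic traveling wave with a pole only if $\beta=-2-2/N$, $N\in\mathbb N$. For $N\ge6$ every such wave is given by (15) with $M=N$.*

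The pole order is unbounded even among real kinks. Let $\beta=-2-2/N$, $\mu+\nu\ne0$ and $k^2=\mu^2-2\alpha/N>0$. Take $\phi=e^{-(\mu+k)z/2}(1+e^{kz})$ in (15) and integrate term by term. If no denominator vanishes, we get a polynomial of degree $N$ in $Q=1/(1+e^{kz})$:

$$u=1+p\sum_{i=0}^N\binom Ni\frac{Q^{N-i}(1-Q)^i}{ik-N(\mu+k)/2},\qquad p=\frac{N(\mu+\nu)}{N+2},\qquad c=\alpha-\mu p .$$

For $\beta=-8/3$, $\mu=0$, $\nu\ne0$ and $\alpha>0$, family F10 gives a nonmonotone kink of a different kind:

$$u=1-\frac{5\nu}{2k}\,\mathrm P_3\big(\tanh k(x-\alpha t)\big),\qquad k^2=\frac{5\alpha}{24},$$

where $\mathrm P_3$ is the Legendre polynomial. We have not found this solution in the literature.

**Corollary 2.** *Equation (1) has a nonconstant elliptic traveling wave if and only if one of the following holds:*

1. $\mu=\nu=0$ *and* $\beta\in\{-4,-3,-5/2\}$;
2. $\beta=-4$, $\mu+\nu\ne0$ *and* $\mu(\alpha+4\mu^2)=0$;
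3. $\beta=-2-2/N$ *with* $N\in\{2,3,5\}$, $\mu+\nu\ne0$ *and* $2\alpha=-N(N^2-1)\mu^2$.

*Proof.* Families F1, F4–F7, F9 and F10 are visibly not elliptic. In F2 and F8 an elliptic $v$ would make $q$ or $\Psi$ constant, which leads to F1 or F7. In F11 the function $w^n$ is rational in $v$ and its derivatives. For $\varrho\ne0$ it has a limit in a half-plane, so it is not elliptic.

There remain F3 and F11 with $\varrho=0$, together with their transforms. These are elliptic for generic values of the free constants. Families F3 and F11(a,b) and their transforms give condition 1. Family F11(c) gives $\mu=0$, and its shifts, for which $(AX_0)^2=-\ell$, give $a=2\mu^2$. This is condition 2. In F11(d) we have $\lambda_1=-\lambda_2=-N\mu/2$, which is condition 3. ∎

For real parameters with $\mu\ne0$, the waves of condition 3 can be written as

$$u=1-\frac{(\mu+\nu)(2W'+N\mu W)}{N\mu^2W^N},\qquad W''=\frac{N^2\mu^2}4\,(W-W^N),$$

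$$c=\alpha+\tfrac14N(N-1)(N+2)\,\mu(\mu+\nu).$$

Every closed orbit around the center $W=1$ gives a smooth real periodic wave of the dissipative equation.

The case left open by Ng and Wu [12] is Eq. (13) with $A=j-4$, $C=j-2$ and $j\in\mathbb N\setminus\{1,2,3,4,6\}$. Its indices are $j$ and $2j/(j-2)\notin\mathbb N$. By Sections 4.1–4.3, every meromorphic solution is then a rational function of degree at most two of $z$ or of one exponential.

## 7. Conclusion

We have listed all meromorphic traveling waves of Eq. (1), with no restriction on the parameters, the order of the poles or the growth of the solution. Any traveling wave that an ansatz in rational, exponential, hyperbolic or elliptic functions can produce, if it is meromorphic, is contained in the Theorem. Waves with branch points, and nonsmooth waves such as peakons, lie outside this classification.
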